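\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\hatZZ{\widehat{\mathbb Z}}
\def\veca{{\boldsymbol a}}
\def\vecb{{\boldsymbol b}}
\def\vece{{\boldsymbol e}}
\def\vecm{{\boldsymbol m}}
\def\vecv{{\boldsymbol v}}
\def\vecx{{\boldsymbol x}}
\def\vecy{{\boldsymbol y}}
\def\vecz{{\boldsymbol z}}
\def\scrA{{\mathcal A}}
\def\scrD{{\mathcal D}}
\def\scrF{{\mathcal F}}
\def\scrL{{\mathcal L}}
\def\scrS{{\mathcal S}}
\def\diag{\operatorname{diag}}
\def\SL{\operatorname{SL}}
\def\vol{\operatorname{vol}}
\def\GamGG{\Gamma_0\backslash G_0}
\def\trans{\,^\mathrm{t}\!}

\title{An elementary proof of the limit law for Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

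\begin{document}

\begin{abstract}
Marklof proved that the normalized Frobenius number of a random primitive
vector $\veca\in\ZZ^d$ is asymptotically distributed like the covering radius
of a simplex with respect to a random lattice in $\RR^{d-1}$. We give a short
proof of this theorem, in its full generality, that uses neither dynamics nor
harmonic analysis. It rests on (a) a change of variables which turns the
problem into a count of integer $(d-1)\times d$ matrices in a dilated open set,
and (b) the observation that a lower bound for this count is enough. The lower
bound follows from the Chinese remainder theorem, and Minkowski's volume
formula shows that it is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $\hatZZ^d$ for the set of integer vectors $\veca=(a_1,\ldots,a_d)$ with
$\gcd(a_1,\ldots,a_d)=1$, and $\hatZZ^d_{\geq2}$ for those in which every
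$a_j\geq 2$. The \emph{Frobenius number} of a vector $\veca\in\hatZZ^d$ with
positive coefficients is
\begin{equation}
 F(\veca)=\max\big(\ZZ\setminus\{\vecm\cdot\veca:\vecm\in\ZZ_{\geq0}^d\}\big).
\end{equation}
It equals $a_1a_2-a_1-a_2$ when $d=2$. For larger $d$ it fluctuates, and the
fluctuations obey the following law.

\begin{thm}[Marklof \cite{Marklof10}]\label{mainThm}
For each $d\geq3$ there is a continuous, non-increasing function
$\Psi_d:\RR_{\geq0}\to\RR_{\geq0}$, with $\Psi_d(0)=1$, which has the following
property. If $\scrD\subset\RR_{\geq0}^d$ is bounded, its boundary is a Lebesgue
null set, and $R\geq0$, then
\begin{equation}\label{mainEq}
 \lim_{T\to\infty}\frac1{T^d}\#\bigg\{\veca\in\hatZZ_{\geq2}^d\cap T\scrD:
 \frac{F(\veca)}{(a_1\cdots a_d)^{1/(d-1)}}>R\bigg\}
 =\frac{\vol(\scrD)}{\zeta(d)}\,\Psi_d(R).
\end{equation}
\end{thm}

For the case $d=3$ see also \cite{Bourgain07}, \cite{Shchur09},
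\cite{Ustinov10}.

To describe $\Psi_d$, put $n=d-1$, $G_0=\SL(n,\RR)$ and $\Gamma_0=\SL(n,\ZZ)$.
The coset $\Gamma_0A$ corresponds to the lattice $\ZZ^nA$. Let $\mu_0$ denote
both the invariant probability measure on $\GamGG$ and the Haar measure on
$G_0$ that induces it. The \emph{covering radius} of the simplex
$\Delta=\{\vecx\in\RR_{\geq0}^n:x_1+\cdots+x_n\leq1\}$ is
\begin{equation}
 \rho(A)=\inf\{r>0:\ZZ^nA+r\Delta=\RR^n\}.
\end{equation}
It depends only on $\Gamma_0A$, and $0<\rho(A)<\infty$.

\begin{thm}[Marklof \cite{Marklof10}]\label{mainThm2}
The function in Theorem \ref{mainThm} is
\begin{equation}\label{PsiDef}
 \Psi_d(R)=\mu_0\big(\{\Gamma_0A\in\GamGG:\rho(A)>R\}\big).
\end{equation}
\end{thm}

The purpose of this note is to give a short proof of both theorems. By an
identity of Kannan \cite{Kannan92}, $F(\veca)$ is governed by the lattice
$\ZZ^d\cap\veca^\perp$, so the issue is how these lattices are distributed. The
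proof in \cite{Marklof10} starts from the equidistribution of expanding
horospheres in $\SL(d,\ZZ)\backslash\SL(d,\RR)$ and transfers it to Farey
points by a thickening argument. Li \cite{Li15}, following a suggestion of
Marklof, streamlined the geometric part by means of Kannan's identity and
obtained an error term; the equidistribution again comes from mixing. Stronger
results on the distribution of these lattices have been proved by measure
rigidity \cite{EMSS16} and by spectral lattice point counting in $\SL(d,\RR)$
\cite{Horesh20}. For recent limit laws on subvarieties see \cite{BKL26}.

The closest precedent for our argument is the work of Schmidt. He counted
sublattices of $\ZZ^d$ by the geometry of numbers \cite{Schmidt68},
\cite{Schmidt98}, and later applied counts of integer matrices and sublattices
to Frobenius numbers \cite{Schmidt15}. (The text of \cite{Schmidt15} was not
available to us for a detailed comparison.) No novelty is claimed for the idea
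of counting lattices through their bases, or for sieving out the imprimitive
ones. Schmidt's results come with error terms, which require control of the
boundary and of the unbounded part of the counting region. We do not obtain an
error term, and need no such control. We prove only a lower bound, for
arbitrary open sets, and the upper bound follows by taking complements. Moreover,
we parametrize a basis directly by the vector $\veca$ and by the lattice whose
covering radius is wanted, and in these coordinates Lebesgue measure is a
constant multiple of $\vol\times\mu_0$. The only substantial input is
Minkowski's classical formula for the volume of $\GamGG$, which is also used in
\cite{Marklof10}.

The paper is arranged as follows. Section \ref{secGeo} introduces the
coordinates and proves Kannan's identity. Section \ref{secMat} contains the
counting argument. In Section \ref{secUpp} we deduce bounds for the lower and
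upper limits in \eqref{mainEq}, and in Section \ref{secCon} we show that the
two bounds agree.

\section{Geometric interpretation}\label{secGeo}

Vectors are rows. For $\vecx\in\RR^d$ we write $\vecx'=(x_1,\ldots,x_n)$, and we
set $\vece=(1,\ldots,1)\in\RR^d$. The notation $\vecv<\vecx$ means that
$v_j<x_j$ for all $j$. Call $\vecx\in\RR^d$ \emph{free} for a set
$\scrL\subset\RR^d$ if no $\vecv\in\scrL$ satisfies $\vecv<\vecx$. This way of
describing lattice free simplices goes back to Scarf and Shallcross
\cite{Scarf93}. Let $J$ be the $n\times d$ matrix $(1_n,-\trans\vece')$. The map
$\vecv\mapsto\vecv J=(\vecv,-\vecv\cdot\vece')$ is an isomorphism from $\RR^n$
onto $\vece^\perp$.

\begin{lem}\label{lemFree}
For $A\in G_0$,
\begin{equation}\label{rhoMax}
 \rho(A)=\max\{\vecx\cdot\vece:\text{$\vecx$ is free for $\ZZ^nAJ$}\}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $r=\vecx\cdot\vece>0$. The inequality $\vecv J<\vecx$ says that
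$\vecx'-\vecv$ has positive coordinates with sum less than $r$, that is,
$\vecx'\in\vecv+r\Delta^\circ$. Hence a free point with $\vecx\cdot\vece=r$
exists if and only if $\ZZ^nA+r\Delta^\circ\neq\RR^n$. This holds for
$r<\rho(A)$ and fails for $r>\rho(A)$, so the supremum in \eqref{rhoMax} is
$\rho(A)$. It is attained because the free points form a closed
$\ZZ^nAJ$-periodic set, and the slab $0\leq\vecx\cdot\vece\leq\rho(A)$ is
compact modulo $\ZZ^nAJ$.
\end{proof}

For $\vecy\in\RR_{>0}^d$ define
\begin{equation}
 \lambda(\vecy)=(y_1\cdots y_d)^{1/n},\qquad
 E(\vecy)=\lambda(\vecy)\,J\diag(y_1,\ldots,y_d)^{-1}.
\end{equation}
The rows of $E(\vecy)$ form a basis of $\vecy^\perp$, and
$E(T\vecy)=T^{1/n}E(\vecy)$. For every $n\times n$ matrix $A$ and every
$\vecx\in\RR^d$,
\begin{equation}\label{detEq}
 \det\begin{pmatrix}AE(\vecy)\\ \vecx\end{pmatrix}=(\det A)\;\vecx\cdot\vecy .
\end{equation}
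Indeed, both sides are linear forms in $\vecx$ that vanish on $\vecy^\perp$, and
both equal $y_d\det A$ at $\vecx=(0,\ldots,0,1)$. In particular, for $A\in G_0$
the $n\times n$ minors of $AE(\vecy)$ are $y_1,\ldots,y_d$, up to sign.

Now let $\veca\in\hatZZ^d$ have positive coefficients, and put
$\Lambda_\veca=\ZZ^d\cap\veca^\perp$. Choose $\vecx\in\ZZ^d$ with
$\vecx\cdot\veca=1$. Then $\ZZ^d=\Lambda_\veca\oplus\ZZ\vecx$, and so
\eqref{detEq} gives
\begin{equation}\label{indexEq}
 [\Lambda_\veca:\ZZ^nAE(\veca)]=\det A
 \qquad\text{if $AE(\veca)$ is integral and $\det A>0$.}
\end{equation}
A suitably oriented basis of $\Lambda_\veca$ has the form $AE(\veca)$ with
$\det A>0$, and \eqref{indexEq} forces $\det A=1$. There is therefore a unique
coset $\Gamma_0A_\veca\in\GamGG$ such that
\begin{equation}
 \Lambda_\veca=\ZZ^nA_\veca E(\veca).
\end{equation}

The next lemma is Kannan's identity \cite{Kannan92}, in the normalization of
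Aliev and Gruber \cite{Aliev07}.

\begin{lem}\label{lemKannan}
$F(\veca)+\veca\cdot\vece=\lambda(\veca)\,\rho(A_\veca)$.
\end{lem}

\begin{proof}
The map $\vecx\mapsto\vecz=\lambda(\veca)\,\vecx\diag(a_1,\ldots,a_d)^{-1}$
preserves the relation $<$, carries $\ZZ^nA_\veca J$ onto $\Lambda_\veca$, and
satisfies $\vecz\cdot\veca=\lambda(\veca)\,\vecx\cdot\vece$. By Lemma
\ref{lemFree},
\begin{equation}
 \lambda(\veca)\,\rho(A_\veca)
 =\max\{\vecz\cdot\veca:\text{$\vecz$ is free for $\Lambda_\veca$}\}.
\end{equation}
Rounding up the coordinates of a free point leaves it free, so we may restrict
to $\vecz\in\ZZ^d$. For such $\vecz$ and $\vecv\in\Lambda_\veca$, we have
$\vecv<\vecz$ precisely when $\vecm=\vecz-\vece-\vecv$ lies in $\ZZ_{\geq0}^d$.
As $\vecv$ runs through $\Lambda_\veca$, the vector $\vecm$ runs through all
integer solutions of $\vecm\cdot\veca=(\vecz-\vece)\cdot\veca$. Thus $\vecz$ is
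free if and only if $(\vecz-\vece)\cdot\veca\notin\ZZ_{\geq0}^d\cdot\veca$.
Since $(\vecz-\vece)\cdot\veca$ takes every integer value, the maximum is
$F(\veca)+\veca\cdot\vece$.
\end{proof}

\section{Integer matrices in expanding domains}\label{secMat}

We use three classical facts about lattices. The first is Minkowski's volume
formula (see \cite{Siegel89}). If matrices of positive determinant are written as
$X=t^{1/n}M$, with $t>0$ and $M\in G_0$, then Lebesgue measure on
$\RR^{n\times n}$ is
\begin{equation}\label{minkowski}
 dX=\zeta(2)\cdots\zeta(n)\;t^{n-1}\,dt\,d\mu_0(M).
\end{equation}
Secondly, by the Hermite normal form, a lattice of rank $n$ has
$\sigma(k)=\sum_{k_1\cdots k_n=k}k_2k_3^2\cdots k_n^{n-1}$ sublattices of index
$k$. Hence
\begin{equation}\label{hermite}
 \sum_{k\geq1}\sigma(k)\,k^{-d}=\zeta(d)\zeta(d-1)\cdots\zeta(2)<\infty .
\end{equation}
Thirdly, there is an open set $\scrF\subset G_0$ that projects injectively onto
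a subset of $\GamGG$ of full measure.\footnote{For instance, let $\scrF$ consist
of those $A$ which are strictly closer to $1_n$, in the euclidean norm on
matrices, than every other point of the discrete set $\Gamma_0A$. Ties occur only
on countably many proper analytic subsets of $G_0$.} Its shape plays no role.

\begin{lem}\label{lemJac}
The map $(\vecy,A)\mapsto B=AE(\vecy)$ is a homeomorphism from
$\RR_{>0}^d\times G_0$ onto an open subset of $\RR^{n\times d}$, and Lebesgue
measure on this subset is
\begin{equation}\label{jacEq}
 dB=\zeta(2)\cdots\zeta(n)\,d\vecy\,d\mu_0(A).
\end{equation}
\end{lem}

\begin{proof}
Split off the last column, $B=(X,\trans\vecb)$, and let
$Y=(y_1\cdots y_n)^{-1/n}\diag(y_1,\ldots,y_n)\in G_0$. Then
\begin{equation}
 X=y_d^{1/n}AY^{-1},\qquad \trans\vecb=-y_d^{-1}X\trans\vecy'.
\end{equation}
From these equations we recover in turn $y_d=\det X$, then $\vecy'$, then $A$,
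all as continuous functions of $B$. The image is the open set on which
$\det X>0$ and $X^{-1}\trans\vecb$ has negative coordinates.

For fixed $X$ we have $d\vecb=y_d^{1-n}\,d\vecy'$. Together with
\eqref{minkowski}, in which $t=y_d$ and $M=AY^{-1}$, this gives
$dB=\zeta(2)\cdots\zeta(n)\,d\vecy\,d\mu_0(M)$. For fixed $\vecy$, right
invariance yields $d\mu_0(M)=d\mu_0(A)$.
\end{proof}

\begin{thm}\label{countThm}
Let $\scrD\subset\RR_{>0}^d$ be bounded and open, and let $\scrA\subset\GamGG$
be open. Then
\begin{equation}\label{countEq}
 \liminf_{T\to\infty}\frac1{T^d}
 \#\{\veca\in\hatZZ^d\cap T\scrD:\Gamma_0A_\veca\in\scrA\}
 \geq\frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\scrA).
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 1: Pass to matrices.} By Lemma \ref{lemJac}, the set
\begin{equation}
 \Omega=\{AE(\vecy):\vecy\in\scrD,\;A\in\scrF,\;\Gamma_0A\in\scrA\}
\end{equation}
is open in $\RR^{n\times d}$, and
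\begin{equation}\label{volOmega}
 \vol(\Omega)=\zeta(2)\cdots\zeta(n)\vol(\scrD)\,\mu_0(\scrA).
\end{equation}
The dilate $T^{1/n}\Omega$ is obtained by replacing $\scrD$ with $T\scrD$. Let
$N_k(T)$ be the number of integer matrices in $T^{1/n}\Omega$ whose $n\times n$
minors have greatest common divisor $k$.

If $B=AE(\vecy)$ is such a matrix, then $\vecy=k\veca$ with $\veca\in\hatZZ^d$,
by \eqref{detEq}. Since $B=k^{1/n}AE(\veca)$, equation \eqref{indexEq} shows that
$\ZZ^nB$ has index $k$ in $\Lambda_\veca$. For given $k$, the vector $\veca$ and
the sublattice $\ZZ^nB$ determine $\ZZ^nA$, hence $A\in\scrF$, hence $B$. Fix $C$
with $\scrD\subset(0,C]^d$. There are at most $(CT/k)^d$ choices for $\veca$, and
so
\begin{equation}\label{tailEq}
 N_k(T)\leq\sigma(k)\,(CT/k)^d .
\end{equation}
When $k=1$ we have $\ZZ^nB=\Lambda_\veca$, so that
$\Gamma_0A_\veca=\Gamma_0A\in\scrA$, and $\veca$ alone determines $B$. Thus
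$N_1(T)$ is at most the cardinality in \eqref{countEq}, and it suffices to bound
$N_1(T)$ from below.

{\bf Step 2: Sieve by small primes.} Fix $P\geq2$, and let $\scrS_P$ be the set
of integer $n\times d$ matrices that have rank $n$ modulo every prime $p\leq P$.
Choosing the rows one at a time, we see that the proportion of matrices modulo
$p$ of rank $n$ is $\prod_{i=0}^{n-1}(1-p^{i-d})$. By the Chinese remainder
theorem, $\scrS_P$ is a periodic set of density
\begin{equation}
 c_P=\prod_{p\leq P}\prod_{j=2}^d(1-p^{-j})\geq\frac1{\zeta(2)\cdots\zeta(d)} .
\end{equation}
For each cube $K\subset\RR^{n\times d}$ we therefore have
$\#(\scrS_P\cap T^{1/n}K)\sim c_P\vol(K)\,T^d$. The open set $\Omega$ contains
finite disjoint unions of cubes with volume arbitrarily close to $\vol(\Omega)$.
Hence, by \eqref{volOmega},
\begin{equation}\label{sieveEq}
 \liminf_{T\to\infty}\frac{\#(\scrS_P\cap T^{1/n}\Omega)}{T^d}
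 \geq c_P\vol(\Omega)\geq\frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\scrA).
\end{equation}

{\bf Step 3: Conclusion.} For a matrix in $\scrS_P$, no prime $p\leq P$ divides
all the minors, so $k=1$ or $k>P$. It follows from \eqref{tailEq} and
\eqref{sieveEq} that
\begin{equation}
 \liminf_{T\to\infty}\frac{N_1(T)}{T^d}
 \geq\frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\scrA)-C^d\sum_{k>P}\sigma(k)\,k^{-d}.
\end{equation}
By \eqref{hermite}, the last sum tends to zero as $P\to\infty$.
\end{proof}

\begin{remark}
The density $c_\infty=(\zeta(2)\cdots\zeta(d))^{-1}$ of integer matrices with
coprime minors is well known, cf.~\cite{Maze11}. What matters here is that its
product with the constant in \eqref{minkowski} is exactly $1/\zeta(d)$, the
density of $\hatZZ^d$. The lower bound \eqref{countEq} thus accounts for almost
all primitive vectors. This is why no estimate in the cusp of $\GamGG$ is needed.
\end{remark}

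\section{Upper and lower limits}\label{secUpp}

To apply Theorem \ref{countThm} we need the sets $\{\rho>R\}$ and $\{\rho<R\}$
to be open.

\begin{lem}\label{lemCont}
The function $\rho$ is continuous on $\GamGG$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. Some translate of $(1+\epsilon)\Delta$ contains $\Delta$ in its
interior, and so contains $\Delta g$ and $\Delta g^{-1}$ for all $g\in G_0$ near
the identity. Since $\ZZ^nA+r\Delta=\RR^n$ implies $\ZZ^nAg+r\Delta g=\RR^n$, we
obtain $\rho(Ag)\leq(1+\epsilon)\rho(A)$ for these $g$. The same argument with
$g^{-1}$ gives $\rho(A)\leq(1+\epsilon)\rho(Ag)$.
\end{proof}

\begin{lem}\label{lemLim}
Let $\scrD$ and $R$ be as in Theorem \ref{mainThm}, and let $N(T)$ be the
cardinality in \eqref{mainEq}. Then
\begin{equation}
 \frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\{\rho>R\})
 \leq\liminf_{T\to\infty}\frac{N(T)}{T^d}
 \leq\limsup_{T\to\infty}\frac{N(T)}{T^d}
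 \leq\frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\{\rho\geq R\}).
\end{equation}
\end{lem}

\begin{proof}
Let $\epsilon>0$, and let $\scrD_1$ be an open set whose closure lies in
$\scrD^\circ\subset\RR_{>0}^d$. Since $\partial\scrD$ is a null set,
$\vol(\scrD_1)$ can be taken arbitrarily close to $\vol(\scrD)$. On $T\scrD_1$ we
have $\veca\cdot\vece/\lambda(\veca)=O(T^{-1/n})$. So for large $T$, every
$\veca\in\hatZZ^d\cap T\scrD_1$ belongs to $\hatZZ_{\geq2}^d$ and, by Lemma
\ref{lemKannan}, satisfies
\begin{equation}
 \rho(A_\veca)-\epsilon<\frac{F(\veca)}{\lambda(\veca)}<\rho(A_\veca).
\end{equation}
Such a vector is counted by $N(T)$ if $\rho(A_\veca)>R+\epsilon$, and is not
counted if $\rho(A_\veca)<R$. Apply Theorem \ref{countThm} to $\scrD_1$ and to
each of the open sets $\{\rho>R+\epsilon\}$ and $\{\rho<R\}$. Letting
$\epsilon\to0$ and $\vol(\scrD_1)\to\vol(\scrD)$, we obtain the first inequality
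of the lemma, as well as
\begin{equation}
 \liminf_{T\to\infty}\frac{\#(\hatZZ^d\cap T\scrD)-N(T)}{T^d}
 \geq\frac{\vol(\scrD)}{\zeta(d)}\,\mu_0(\{\rho<R\}).
\end{equation}
The last inequality of the lemma follows from this and the classical limit
$T^{-d}\#(\hatZZ^d\cap T\scrD)\to\vol(\scrD)/\zeta(d)$.
\end{proof}

\section{Continuity of the limit distribution}\label{secCon}

It remains to see that the level sets of $\rho$ are null. The idea, that a
largest lattice free simplex is held in place by lattice points, is the one used
in \cite[Lemma 7]{Marklof10}, where Str\"ombergsson is credited with a
simplification of the argument.

\begin{lem}\label{lemNull}
For all $R\geq0$ we have $\mu_0(\{\rho=R\})=0$.
\end{lem}

\begin{proof}
As $\rho>0$, we may assume $R>0$. Given $A\in G_0$, let $\vecx$ attain the
maximum in \eqref{rhoMax}. Since $\ZZ^nAJ\subset\vece^\perp$, only finitely many
$\vecv\in\ZZ^nAJ$ satisfy $\vecv<\vecx+\vece$. For each $j$, one of them has
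$v_j=x_j$; otherwise we could increase $x_j$ slightly and $\vecx$ would remain
free. Every $x_j$ is therefore an integer linear combination of the entries of
$A$, and so is $\rho(A)=\vecx\cdot\vece$.

Consequently $\{A\in G_0:\rho(A)=R\}$ is covered by the countably many sets
$\{A\in G_0:\ell(A)=R\}$, where $\ell$ is a linear form on $\RR^{n\times n}$ with
integer coefficients. The cone over such a set lies in the zero set of the
polynomial
\begin{equation}
 \ell(X)^n-R^n\det X .
\end{equation}
If this polynomial vanished identically, $\ell$ would vanish on all singular
matrices. These span $\RR^{n\times n}$ because $n\geq2$, so $\ell$ and hence
$\det$ would be zero, which is absurd. The cone thus has Lebesgue measure zero,
and \eqref{minkowski} gives $\mu_0(\{A\in G_0:\ell(A)=R\})=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainThm} and \ref{mainThm2}]
Define $\Psi_d$ by \eqref{PsiDef}. It is non-increasing, and $\Psi_d(0)=1$
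because $\rho>0$. By Lemma \ref{lemNull} it is continuous, and the two bounds in
Lemma \ref{lemLim} are both equal to $\vol(\scrD)\Psi_d(R)/\zeta(d)$. This proves
\eqref{mainEq}.
\end{proof}

\end{document}
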